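# UNCONDITIONAL BASES OF INVARIANT SUBSPACES: A SHORT PROOF OF TREIL'S THEOREM

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of Treil's theorem that, for a completely non-unitary contraction with finite defects, every complete uniformly minimal system of invariant subspaces is a Riesz basis.

The proof uses neither Carleson contours nor the scalar theorems of Carleson and Vasyunin. A determinant estimate shows that the imbedding constant of a finite subsystem is controlled by its own logarithm. This also gives explicit Riesz bounds, polynomial in the defects and of sharp order in the constant of uniform minimality.

## Contents

Notation
1. Introduction
2. The main result
3. Reduction to a logarithmic imbedding theorem
4. Invariant subspaces of the backward shift
5. Two counting lemmas
6. Reduction to a scalar estimate
7. The main lemma
8. Incomplete systems and sharpness

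Appendix A. Proof of the Hankel estimate

References

## Notation

| | |
|---|---|
| $\mathbb D$, $\mathbb T$, $m$ | the unit disc, the unit circle, normalized Lebesgue measure on $\mathbb T$ |
| $\lvert\,\cdot\,\rvert$ | Euclidean norm of a vector, Hilbert–Schmidt norm of a matrix |
| $L^2(E)$, $H^2(E)$ | Lebesgue and Hardy spaces of $E$-valued functions on $\mathbb T$ |
| $P_{\mathcal K}$ | orthogonal projection onto $\mathcal K$; all subspaces are closed |
| $\mathbb P_+$, $\mathbb P_-$ | orthogonal projections of $L^2$ onto $H^2$ and $L^2\ominus H^2$ |
| $k_\lambda$ | the normalized kernel $(1-\lvert\lambda\rvert^2)^{1/2}/(1-\bar\lambda z)$ |
| $b_\lambda$ | the Blaschke factor $(z-\lambda)/(1-\bar\lambda z)$ |

## 1. Introduction

This paper gives a new proof that uniform minimality implies the Riesz basis property for invariant subspaces of a contraction with finite defects. We begin with the definitions.

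Let $\{\mathcal E_n\}$ be a finite or countable system of nonzero subspaces of a separable Hilbert space $\mathcal H$. It is *complete* if its linear span is dense. It is *uniformly minimal with constant* $\delta\in(0,1]$ if
$$\delta\|x_n\|\le\Big\|\sum_k x_k\Big\|$$
for every $n$ and every finite sum with $x_k\in\mathcal E_k$. It has *Riesz bounds* $0<\alpha\le\beta<\infty$ if all such sums satisfy
$$\alpha\sum\|x_n\|^2\le\Big\|\sum x_n\Big\|^2\le\beta\sum\|x_n\|^2. \tag{1.1}$$
A complete system with Riesz bounds is a *Riesz basis*. In a Hilbert space this is the same as an unconditional basis [5, Lecture VI].

The left inequality in (1.1) implies uniform minimality. The converse is false in general. It does hold for the lines spanned by kernels $k_{\lambda_n}$ in $H^2$, where it is the geometric form of Carleson's interpolation theorem [3], [5, Lectures VI, VII].

## 2. The main result

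A contraction $T$ is *completely non-unitary* if it is not unitary on any nonzero reducing subspace. Its *defects* are the ranks of $I-T^*T$ and $I-TT^*$.

Carleson's theorem can be read as a statement about eigenvectors of a contraction with both defects equal to 1. Vasyunin [11] extended it to invariant subspaces. For finite defects, Treil treated eigenvectors in [7], invariant subspaces of the multiple backward shift in [8], and the general case in [9]. We prove the theorem of [9] with explicit bounds.

**Theorem 2.1.** *Let $T$ be a completely non-unitary contraction whose defects are at most $d$, where $d$ is a positive integer. A complete system of $T$-invariant subspaces is a Riesz basis if and only if it is uniformly minimal. If it is uniformly minimal with constant $\delta$, then it has Riesz bounds $\delta^2/B$ and $B$, where*
$$B=88d^2\log(88d^2/\delta).$$

*Remark 2.2.* Without completeness, the system is a Riesz basis in its closed span, and the bounds hold with $2d$ in place of $d$. The order of the bounds in $\delta$ cannot be improved. Both facts are checked in Section 8.

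The only earlier proof of the general case known to us is the one in [9]. We keep its outer frame: imbeddings for the system and its dual, the functional model, two dimension counts, and the passage to a Hankel operator, which goes back to [8]. The Hankel estimate is a form of Bonsall's theorem [2]. The Appendix reproduces Treil's later short proof of it [10].

What we replace is the hard part of [9], namely its Sections 8–11 and Appendix. That part constructs Bourgain's version of Carleson contours, places interpolating Blaschke products on them, and splits these products along a net in the unit sphere. It then applies Vasyunin's theorem to a minimal bad subsystem. Here Lemma 7.1 takes the place of all this. The new point is to let the estimate depend on the unknown Riesz bounds, which is harmless because the dependence is logarithmic.

Two ingredients of that lemma have precedents. Bounding the determinant of a characteristic function from below through a resolvent is familiar from Benamara and Nikolski [1]. Transferring a lower bound from the members of a Riesz system to their span is used, for example, by Dayan [4, Section 3.1].

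Apart from elementary facts about Hardy spaces, we quote only the Sz.-Nagy–Foiaş model and the Wold decomposition.

## 3. Reduction to a logarithmic imbedding theorem

Put $E=\mathbb C^d$ and $\mathbf H=H^2(E)\oplus L^2(E)$. Let $S$ be multiplication by $z$ on $\mathbf H$, so that
$$S^*(f,g)=\big((f-f(0))/z,\ \bar zg\big).$$
By the model theorem [6, Chapter VI, §2], *a completely non-unitary contraction with defects at most $d$ is unitarily equivalent to the restriction of $S^*$ to an invariant subspace.* Sections 4–7 are devoted to the following statement.

**Theorem 3.1.** *Let $\mathcal K_1,\dots,\mathcal K_N$ be nonzero $S^*$-invariant subspaces of $\mathbf H$ with Riesz bounds $\alpha,\beta$, and put $\kappa=\sqrt{\beta/\alpha}$. Then*
$$\sum_n\|P_{\mathcal K_n}h\|^2\le 44d^2(1+\log\kappa)\,\|h\|^2,\qquad h\in\mathbf H.$$

*Proof of Theorem 2.1, assuming Theorem 3.1.* Let $\{\mathcal E_n\}$ be complete and uniformly minimal with constant $\delta$. The maps $Q_n:\sum x_k\mapsto x_n$ extend to projections on $\mathcal H$ of norm at most $1/\delta$. They commute with $T$, and $Q_nQ_k=0$ for $n\ne k$. The dual subspaces $\mathcal E_n'=Q_n^*\mathcal H$ are therefore $T^*$-invariant. Note that
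$$Q_n=Q_nP_{\mathcal E_n'},\qquad Q_n^*=Q_n^*P_{\mathcal E_n}.$$

Fix $N$ and set
$$B_N=\max\Big\{\Big\|\sum_{n\le N}P_{\mathcal E_n}\Big\|,\ \Big\|\sum_{n\le N}P_{\mathcal E'_n}\Big\|\Big\}\in[1,N].$$
For $x=\sum_{n\le N}x_n$ with $x_n\in\mathcal E_n$ we have
$$\|x\|^2=\sum\langle x_n,P_{\mathcal E_n}x\rangle\le\Big(\sum\|x_n\|^2\Big)^{1/2}B_N^{1/2}\|x\|,$$
$$\sum\|x_n\|^2=\sum\|Q_nP_{\mathcal E_n'}x\|^2\le\delta^{-2}B_N\|x\|^2.$$
Thus $\{\mathcal E_n\}_{n\le N}$ has Riesz bounds $\delta^2/B_N$ and $B_N$. By symmetry, so does $\{\mathcal E'_n\}_{n\le N}$.

Apply Theorem 3.1 to these two systems, in the models of $T$ and $T^*$ respectively, with $\kappa=B_N/\delta$. Writing $c=44d^2$ and using $1+\log t\le t$, we get
$$B_N\le c\Big(1+\log\frac{B_N}{2c}\Big)+c\log\frac{2c}{\delta}\le\frac{B_N}2+c\log\frac{2c}\delta .$$
Hence $B_N\le 2c\log(2c/\delta)=B$ for every $N$, which gives the stated Riesz bounds. The other implication was noted in Section 1. $\square$

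## 4. Invariant subspaces of the backward shift

The two lemmas of this section are standard model theory. We include their proofs.

**Lemma 4.1.** *For each $S^*$-invariant subspace $\mathcal K\subset\mathbf H$ there is a contractive analytic $d\times r$ matrix function $\Theta$, with $0\le r\le2d$, that has the following properties.*

1. *For $f\in H^2(E)$ we have $\operatorname{dist}((f,0),\mathcal K)=\|\mathbb P_+\Theta^*f\|$. In particular,*
$$\operatorname{dist}((k_\lambda v,0),\mathcal K)=|\Theta(\lambda)^*v|,\qquad\lambda\in\mathbb D,\ v\in E. \tag{4.1}$$
2. *If the second components of all elements of $\mathcal K$ vanish a.e. outside a Borel set $\sigma\subset\mathbb T$, then $\Theta(\xi)$ is an isometry for a.e. $\xi\notin\sigma$.*

*Proof.* The subspace $\mathcal M=\mathcal K^\perp$ is $S$-invariant. Its Wold decomposition is
$$\mathcal M=\mathcal R\oplus\bigoplus_{k\ge0}S^k\mathcal W,\qquad \mathcal W=\mathcal M\ominus S\mathcal M,\qquad\mathcal R=\bigcap_{k\ge0}S^k\mathcal M\subset 0\oplus L^2(E).$$
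Let $\{w_i\}$ be an orthonormal basis of $\mathcal W$. The vectors $S^kw_i$ are orthonormal, so the function $\langle w_i(\xi),w_j(\xi)\rangle$ has the same Fourier coefficients as the constant $\delta_{ij}$. Hence the vectors $w_i(\xi)\in E\oplus E$ are orthonormal a.e., and $r:=\dim\mathcal W\le2d$.

Take the first components of the $w_i$ as the columns of $\Theta$. This function is analytic and contractive. We have $(f,0)\perp\mathcal R$, and $\langle(f,0),S^kw_i\rangle$ is the $k$th Fourier coefficient of the $i$th entry of $\Theta^*f$. Therefore $\|P_{\mathcal M}(f,0)\|=\|\mathbb P_+\Theta^*f\|$. Formula (4.1) follows from $\mathbb P_+\Theta^*k_\lambda v=k_\lambda\Theta(\lambda)^*v$.

In statement 2, the subspace $0\oplus\chi_{\mathbb T\setminus\sigma}L^2(E)$ lies in $\mathcal M$, and $S$ maps it onto itself. So it lies in $S\mathcal M$ and is orthogonal to $\mathcal W$. Thus the second components of the $w_i$ vanish a.e. outside $\sigma$, and there the columns of $\Theta$ are orthonormal. $\square$

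For $\lambda\in\mathbb D$, let $A_\lambda$ be the adjoint of multiplication by $b_\lambda$ on $\mathbf H$. It is a norm-convergent power series in $S^*$, so it preserves every $S^*$-invariant subspace. Multiplication by $b_\lambda$ is an isometry, and the orthogonal complement of its range is the $d$-dimensional space $\mathcal N_\lambda=\{(k_\lambda v,0):v\in E\}$. Hence
$$\|A_\lambda x\|^2=\|x\|^2-\|P_{\mathcal N_\lambda}x\|^2. \tag{4.2}$$

**Lemma 4.2.** *For $\mathcal K\neq\{0\}$ and $\Theta$ as above,*
$$\min_{|v|=1}|\Theta(\lambda)^*v|=\inf_{x\in\mathcal K,\ \|x\|=1}\|A_\lambda x\|=:s_{\mathcal K}(\lambda).$$

*Proof.* By (4.1) and (4.2), the squares of the two sides are $1-\|P_{\mathcal K}P_{\mathcal N_\lambda}\|^2$ and $1-\|P_{\mathcal N_\lambda}P_{\mathcal K}\|^2$. These numbers are equal. $\square$

## 5. Two counting lemmas

From now until the end of Section 7, $\mathcal K_1,\dots,\mathcal K_N$ are as in Theorem 3.1. Let $\Theta_n$ be their matrix functions, and put $s_n=s_{\mathcal K_n}$. The next two statements are variants of Lemmas 6.4 and 6.6 of [9].

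**Lemma 5.1.** *For each $\lambda\in\mathbb D$, at most $d$ indices satisfy $s_n(\lambda)<1/\kappa$.*

*Proof.* Otherwise choose, for $d+1$ indices, unit vectors $x_n\in\mathcal K_n$ with $\|A_\lambda x_n\|<1/\kappa$. Some nontrivial combination $x=\sum c_nx_n$ is orthogonal to $\mathcal N_\lambda$. Then (1.1) and (4.2) give the contradiction
$$\alpha\sum|c_n|^2\le\|x\|^2=\|A_\lambda x\|^2<\beta\kappa^{-2}\sum|c_n|^2=\alpha\sum|c_n|^2.\qquad\square$$

**Lemma 5.2.** *There are Borel sets $\sigma_n\subset\mathbb T$, with $\sum_n\chi_{\sigma_n}\le d$ a.e., such that the second components of all elements of $\mathcal K_n$ vanish a.e. outside $\sigma_n$.*

*Proof.* Let $(f_n,g_n)\in\mathcal K_n$ and let $p$ be a polynomial. Apply (1.1) to the vectors $S^{*j}p(S^*)(f_n,g_n)$ and let $j\to\infty$. The first components tend to zero, so
$$\int_{\mathbb T}|p(\bar\xi)|^2\Big(\Big|\sum g_n(\xi)\Big|^2-\alpha\sum|g_n(\xi)|^2\Big)\,dm(\xi)\ge0.$$
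Every translate of a Fejér kernel has the form $|p(\bar\xi)|^2$. The integrable function in parentheses thus has nonnegative Fejér means, and so
$$\alpha\sum|g_n(\xi)|^2\le\Big|\sum g_n(\xi)\Big|^2\quad\text{a.e.} \tag{5.1}$$

Choose a dense sequence in each $\mathcal K_n$, and let $g_{n,1},g_{n,2},\dots$ be Borel representatives of its second components. Put $\sigma_n=\bigcup_i\{g_{n,i}\ne0\}$. By density these sets have the required vanishing property.

Outside a single null set, (5.1) holds for all choices $g_n=c_ng_{n,i_n}$ with complex rational $c_n$, and hence with all complex $c_n$. At such a point $\xi$, nonzero vectors $g_{n,i_n}(\xi)\in\mathbb C^d$ with distinct $n$ are linearly independent. So $\xi$ belongs to at most $d$ of the sets $\sigma_n$. $\square$

If $\Theta_n$ has fewer than $d$ columns, then $s_n\equiv0$. If it has more than $d$ columns, it is nowhere an isometry, so $\sigma_n$ has full measure by Lemma 4.1. The two lemmas therefore show that at most $2d$ of the $\Theta_n$ are non-square.

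These indices contribute at most $2d\|h\|^2$ to the sum in Theorem 3.1, and we set them aside. *We may thus assume that every $\Theta_n$ is square, and hence unitary a.e. outside $\sigma_n$.*

## 6. Reduction to a scalar estimate

We need the following known estimate for Hankel operators [2, 10]. It is proved in the Appendix.

**Lemma 6.1.** *Let $\Psi$ be an analytic matrix function with $d$ rows. Suppose that $c\le|\Psi(z)|^2\le c+M$ on $\mathbb D$, where $c\in\mathbb R$ and $M>0$. Then*
$$\|\mathbb P_-\Psi^*f\|^2\le4eM\|f\|^2,\qquad f\in H^2(E).$$

*Proof of Theorem 3.1.* In the next section we show that
$$0\le\sum_n\big(d-|\Theta_n(\lambda)|^2\big)\le M:=d^2(1+4\log\kappa),\qquad\lambda\in\mathbb D. \tag{6.1}$$
Granting this, Lemma 6.1 applied to the block row $\Psi=(\Theta_1,\dots,\Theta_N)$ gives
$$\sum_n\|\mathbb P_-\Theta_n^*f\|^2\le4eM\|f\|^2.$$

Let $h=(f,g)$. By Lemma 4.1, and because $\Theta_n$ is unitary a.e. outside $\sigma_n$,
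$$\|P_{\mathcal K_n}(f,0)\|^2=\|f\|^2-\|\Theta_n^*f\|^2+\|\mathbb P_-\Theta_n^*f\|^2\le\int_{\sigma_n}|f|^2dm+\|\mathbb P_-\Theta_n^*f\|^2.$$
Since $(0,\chi_{\mathbb T\setminus\sigma_n}g)\perp\mathcal K_n$, we also have $\|P_{\mathcal K_n}(0,g)\|^2\le\int_{\sigma_n}|g|^2dm$. Summing over $n$ and using Lemma 5.2, we obtain
$$\Big(\sum_n\|P_{\mathcal K_n}h\|^2\Big)^{1/2}\le\sqrt{d+4eM}\,\|f\|+\sqrt d\,\|g\|\le\sqrt{2d+4eM}\,\|h\|.$$
With the non-square terms restored, the constant in the theorem is at most $4d+4eM\le44d^2(1+\log\kappa)$. $\square$

## 7. The main lemma

The idea is to estimate one determinant in two ways. After at most $d$ subspaces are removed, the determinant attached to the span of the others is at least a fixed power of $1/\kappa$. On the other hand, it is exponentially small in the sum (6.1).

**Lemma 7.1.** *Estimate (6.1) holds.*

*Proof.* Fix $\lambda\in\mathbb D$ and let $J=\{n:s_n(\lambda)\ge1/\kappa\}$. Every term of (6.1) lies in $[0,d]$, so by Lemma 5.1 the indices outside $J$ contribute at most $d^2$. We may assume that $J\neq\varnothing$.

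The space $\mathcal K=\sum_{n\in J}\mathcal K_n$ is $S^*$-invariant, and it is closed by (1.1). Let $\Theta$ be its $d\times r$ matrix function.

*The estimate from below.* For $x=\sum_{n\in J}x_n$ with $x_n\in\mathcal K_n$,
$$\|A_\lambda x\|^2\ge\alpha\sum\|A_\lambda x_n\|^2\ge\alpha\kappa^{-2}\sum\|x_n\|^2\ge\kappa^{-4}\|x\|^2.$$
By Lemma 4.2, $\Theta(\lambda)\Theta(\lambda)^*\ge\kappa^{-4}I$. In particular $\Theta(\lambda)^*$ has rank $d$. Let $V$ be an isometry of $\mathbb C^d$ onto its range, and put $\theta(z)=\det(\Theta(z)V)$. Then
$$|\theta(\lambda)|^2=\det\big(\Theta(\lambda)\Theta(\lambda)^*\big)\ge\kappa^{-4d}. \tag{7.1}$$

*The estimate from above.* Put $\theta_n=\det\Theta_n$ for $n\in J$. Since $\mathcal K_n\subset\mathcal K$, formula (4.1) gives
$$\Theta(z)VV^*\Theta(z)^*\le\Theta(z)\Theta(z)^*\le\Theta_n(z)\Theta_n(z)^*,\qquad z\in\mathbb D.$$
Taking determinants, we get $|\theta|\le|\theta_n|\le1$ in $\mathbb D$, and hence a.e. on $\mathbb T$. None of these functions vanishes identically, by (7.1).

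Consider the meromorphic function
$$F=\theta^d\Big/\prod_{n\in J}\theta_n .$$
In modulus, its numerator is at most the product of any $d$ or fewer factors of its denominator. We use this twice.

At a point of $\mathbb D$ we have $|\theta_n|\ge s_n^d$, so by Lemma 5.1 at most $d$ factors have modulus less than $\kappa^{-d}$. Hence $|F|\le\kappa^{dN}$ away from the zeros of the denominator, and $F$ extends to a function in $H^\infty$.

At almost every point of $\mathbb T$, by Lemma 5.2, at most $d$ factors have modulus different from 1. Hence $|F|\le1$ a.e. on $\mathbb T$, and therefore in $\mathbb D$.

Combining $|F(\lambda)|\le1$ with (7.1), we find
$$\prod_{n\in J}|\theta_n(\lambda)|^2\ge|\theta(\lambda)|^{2d}\ge\kappa^{-4d^2}.$$
Finally, apply $1-t\le-\log t$ to the eigenvalues of $\Theta_n(\lambda)\Theta_n(\lambda)^*$:
$$\sum_{n\in J}\big(d-|\Theta_n(\lambda)|^2\big)\le-\sum_{n\in J}\log|\theta_n(\lambda)|^2\le4d^2\log\kappa.\qquad\square$$

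This completes the proofs of Theorems 3.1 and 2.1.

## 8. Incomplete systems and sharpness

We verify the two assertions of Remark 2.2.

**8.1. Incomplete systems.** Work in the model of $T$. Let $\mathcal K$ be the closed span of the system and $T_1=S^*|\mathcal K$. A subspace that a contraction maps isometrically onto itself reduces it, so $T_1$ is completely non-unitary.

The operator $I-T_1^*T_1$ is a compression of $I-T^*T$ and has rank at most $d$. In the notation of the proof of Lemma 4.1, $Sx\perp S\mathcal M$ for $x\in\mathcal K$, so
$$\|x\|^2-\|T_1^*x\|^2=\|P_{\mathcal M}Sx\|^2=\|P_{\mathcal W}Sx\|^2.$$
Hence $I-T_1T_1^*$ has rank at most $2d$, and Theorem 2.1 applies to $T_1$.

**8.2. Sharpness in $\delta$.** Take the kernels $k_\lambda$ at the points $\rho e^{2\pi ij/N}$, $0\le j<N$. They are eigenvectors of the backward shift, whose restriction to their span has both defects equal to 1. Their Gram matrix is a circulant with eigenvalues
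$$\beta\rho^{2j},\quad 0\le j<N,\qquad\text{where }\ \beta=\frac{N(1-\rho^2)}{1-\rho^{2N}}.$$
The best Riesz bounds are therefore $\alpha=\beta\rho^{2N-2}$ and $\beta$.

For the best $\delta$, the number $\delta^{-2}$ is the common diagonal entry of the inverse Gram matrix. This is the mean of the reciprocal eigenvalues, which equals $1/(\alpha\beta)$. So $\alpha=\delta^2/\beta$. For $\rho=e^{-1/\sqrt N}$ and $N\to\infty$ we get $\beta\sim2\sqrt N\sim2\log(1/\delta)$.

## Appendix A. Proof of the Hankel estimate (Lemma 6.1)

The argument is that of [10], and inequality (A.2) is Uchiyama's lemma. Replacing $\Psi(z)$ by $\Psi(\rho z)$ and letting $\rho\uparrow1$ at the end, we may assume that $\Psi$ is analytic near $\overline{\mathbb D}$.

Put $d\mu=\frac2\pi\log\frac1{|z|}\,dx\,dy$. For $U$ smooth on $\overline{\mathbb D}$, Green's formula reads
$$\int_{\mathbb T}U\,dm-U(0)=\int_{\mathbb D}\partial\bar\partial U\,d\mu .$$
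For a vector-valued analytic polynomial $p$, the choice $U=|p|^2$ gives
$$\int|p'|^2d\mu\le\|p\|^2. \tag{A.1}$$

The function $u=(|\Psi|^2-c)/M$ takes values in $[0,1]$, and $\partial\bar\partial u=|\Psi'|^2/M$. Since
$$\partial\bar\partial\big(e^u|p|^2\big)=e^u\big(|p|^2\,\partial\bar\partial u+|p'+p\,\partial u|^2\big)\ge|\Psi'|^2|p|^2/M,$$
the choice $U=e^u|p|^2$ gives
$$\int|\Psi'|^2|p|^2d\mu\le eM\|p\|^2. \tag{A.2}$$

Now let $f$ be a polynomial column and $q$ a polynomial row with $q(0)=0$. Take $U=q\Psi^*f$. By Cauchy–Schwarz, (A.1) and (A.2),
$$\Big|\int_{\mathbb T}q\Psi^*f\,dm\Big|=\Big|\int_{\mathbb D}\big(q'(\Psi')^*f+q(\Psi')^*f'\big)\,d\mu\Big|\le2\sqrt{eM}\,\|q\|\,\|f\|.$$
The columns $q^*$ are dense in $L^2\ominus H^2$, and the polynomials $f$ are dense in $H^2(E)$. The lemma follows. $\square$
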